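\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem*{DST}{Koukoulopoulos-Maynard Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}

\allowdisplaybreaks

\begin{document}

\title[The Duffin-Schaeffer problem with a shift]{Only rational shifts admit\\ a Duffin-Schaeffer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Once fractions are required to be reduced, a single series decides whether almost all real or $p$-adic numbers have infinitely many rational approximations of a prescribed quality. For approximation by the shifted fractions $(a+\gamma)/n$ the condition $(a,n)=1$ is known not to have this effect in general, and it has been an open problem to find the right substitute when $\gamma$ is irrational. We prove that there is none. In $\R$ and in every $\Z_p$, the numerators can be restricted so that the Duffin-Schaeffer theorem holds if and only if $\gamma$ is rational. For irrational $\gamma$ the failure persists if the permitted numerators depend on the quality of approximation, subject to a mild density condition, and if the Duffin-Schaeffer series is replaced by any series whose $n$th term depends only on $n$ and that quality. In particular the theorem fails for the shift-reduced fractions of Chow and Technau at every irrational shift.
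\end{abstract}

\maketitle

\section{Introduction}
We write $\varphi$ for Euler's function, $\omega(n)$ for the number of primes dividing $n$, and $(a,n)$ for a greatest common divisor. The letters $p$, $q$ and $\ell$ are reserved for primes. Lebesgue measure on $\R/\Z$ is $\lambda$, the Haar probability measure on $\Z_p$ is $\mu_p$, and $\|x\|$ is the distance from $x$ to $\Z$.

For a non-negative function $\psi$ on $\N$ let $A_n(\psi)$ be the set of $x\in\R/\Z$ lying within $\psi(n)$ of a reduced fraction with denominator $n$. Duffin and Schaeffer \cite{DS} found that Khintchine's Theorem is false for non-monotonic $\psi$, and they conjectured that passing to reduced fractions repairs it. This was confirmed in \cite{KM}.

\begin{DST}
The set of points which belong to infinitely many $A_n(\psi)$ has measure one if $\sum_n\varphi(n)\psi(n)$ diverges, and measure zero if it converges.
\end{DST}

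In any new setting the first task is to decide which fractions to keep. Haynes \cite{Haynes} did this for $\Z_p$. He showed that the fractions used by Jarn\'ik and Lutz need not give a zero-one law, and proposed instead the sets
\[\E_n(\psi)=\{x\in\Z_p: |x-a/n|_p\le\psi(n)\text{ for some }|a|\le n\text{ with }(a,n)=1\}.\]
He also proved transfer principles between the real and $p$-adic problems. His conjecture was established by Kristensen and Laursen \cite{KL}.

This paper concerns the same task for approximation by the numbers $(a+\gamma)/n$, where $\gamma$ is a fixed shift. In $\R$ the monotonic theory is due to Sz\"usz \cite{Szusz}. Ram\'irez \cite{Ramirez} proved that for every $\gamma$ monotonicity is needed, and he asked whether the condition $(a,n)=1$ again repairs the theorem. Hauke-Treuer, Maynard and Pollington \cite{HMP}, and independently He and Liao \cite{HL}, recently showed that it does not when $\gamma$ is a non-zero rational or belongs to certain classes of Liouville numbers.

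The condition $(a,n)=1$ takes no account of $\gamma$, and there have been good reasons to expect that a better one exists. For $\gamma=A/B$ in lowest terms, Beresnevich, Hauke and Velani \cite[Theorem 14]{BHV} proved the exact analogue of the Koukoulopoulos-Maynard Theorem under the condition
\begin{equation}\label{shiftred}
(Ba+A,n)=1.
\end{equation}
For irrational $\gamma$, Chow and Technau \cite{CT} introduced \emph{shift-reduced} fractions. These are defined by (\ref{shiftred}), where $A/B$ is now the last convergent to $\gamma$ whose denominator does not exceed a fixed power of $n$. Moreover the preprint \cite{OpenAI} proves that, for every real $\gamma$, divergence of $\sum\varphi(n)\psi(n)$ gives full measure when all numerators are allowed. What happens with shift-dependent conditions for irrational $\gamma$ is recorded as open in \cite{HMP}. We settle this for all such conditions at once, in every completion of $\Q$.

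Let $v$ be either $\infty$ or a prime $p$. We set
\[(X_\infty,\mu_\infty,\N_\infty)=(\R/\Z,\lambda,\N)\quad\text{and}\quad (X_p,\N_p)=(\Z_p,\N\setminus p\N).\]
A \emph{shift} is an element $\gamma$ of $\R$ if $v=\infty$, and of $\Z_p$ if $v=p$. It is \emph{irrational} if $\gamma\notin\Q$. An \emph{approximating function} is a function $\psi$ on $\N_v$ with $0\le\psi(n)\le 1/n$. A \emph{rule} $R$ assigns to each $n\in\N_v$ and $r>0$ an arbitrary set of numerators
\[R(n,r)\subseteq\{-n,\ldots,n\}.\]
Writing $D(z,r)$ for the closed ball in $X_v$ with centre $z$ and radius $r$, we put
\[E(n,r)=\bigcup_{a\in R(n,r)}D\left(\frac{a+\gamma}{n},r\right).\]
We let $W(\psi)=W_v(\gamma,R,\psi)$ be the set of points which lie in $E(n,\psi(n))$ for infinitely many $n$ with $\psi(n)>0$. We need two more definitions.
\begin{enumerate}
\item[(i)] A function $\Phi:\N_v\times(0,\infty)\to[0,\infty)$ is a \emph{test} for $R$ if, for every approximating function $\psi$, the measure of $W(\psi)$ is one when
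\begin{equation}\label{series}
\sum_{\psi(n)>0}\Phi(n,\psi(n))
\end{equation}
diverges and zero when it converges.
\item[(ii)] The rule $R$ is \emph{admissible} if for every $\kappa>0$ there are $c>0$ and $n_0$ such that $\#R(n,r)\ge cn$ whenever $r>0$, $n\ge n_0$ and $\varphi(n)\ge\kappa n$.
\end{enumerate}
Any rule which keeps $\gg\varphi(n)$ numerators is admissible, and this includes all of the rules mentioned above. Some such condition is needed when arbitrary tests are allowed, because the empty rule has the test $\Phi=0$. Our main result is the following.

\begin{theorem}\label{mainthm}
For every $v$ and every shift $\gamma$ the following are equivalent.
\begin{enumerate}
\item[(a)] The shift $\gamma$ is rational.
\item[(b)] There is a rule, independent of $r$, for which $\Phi(n,r)=\varphi(n)r$ is a test.
\item[(c)] Some admissible rule has a test.
\end{enumerate}
\end{theorem}

Statement (b) is the literal analogue of the Koukoulopoulos-Maynard Theorem, and it places no restriction on the sets of numerators. The principal implication in Theorem \ref{mainthm} comes from a more precise result.

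\begin{theorem}\label{irrthm}
Let $\gamma$ be an irrational shift and let $R$ be an admissible rule. Suppose that $\Phi:\N_v\times(0,\infty)\to[0,\infty)$ is such that $\mu_v(W(\psi))=0$ for every approximating function $\psi$ for which (\ref{series}) converges. Then there is an approximating function $\psi$ for which (\ref{series}) diverges and yet $\mu_v(W(\psi))=0$.
\end{theorem}

By the Borel-Cantelli Lemma we may always take $\Phi(n,r)=\mu_v(E(n,r))$. So for every admissible rule the sum of the measures can diverge while the limsup set is null. The theorem also shows that no change in the weights of the series can correct this. The next corollary covers shift-reduced fractions, whichever power of $n$ is used to define them.

\begin{corollary}\label{CTcor}
Let $\gamma\in\R\setminus\Q$. For each $n$ let $u_n$ and $w_n$ be coprime integers, and let $\varphi^*(n)$ be the number of classes $a$ modulo $n$ with $(w_na+u_n,n)=1$. Then there is a function $\psi\ge0$ with $\sum_n\varphi^*(n)\psi(n)=\infty$ such that for almost every $x\in\R$ the conditions
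\[\left|x-\frac{a+\gamma}{n}\right|\le\psi(n),\qquad (w_na+u_n,n)=1\]
have only finitely many solutions $a\in\Z$, $n\in\N$.
\end{corollary}

In the other direction we have the following theorem. For $v=\infty$ it is contained in the result of \cite{BHV} quoted above, and for $v=p$ and $\gamma=0$ it is contained in \cite{KL}.

\begin{theorem}\label{ratthm}
Let $\gamma=A/B$ be a rational shift, with $B\ge1$ and $(A,B)=1$. Then $\varphi(n)r$ is a test for the rule defined by (\ref{shiftred}).
\end{theorem}

The proof of Theorem \ref{irrthm} builds on two known devices. The first is a family of denominators for which most fractions are non-reduced and the non-reduced fractions coincide heavily. This is the mechanism of \cite{HMP} and \cite{HL}, and it is related to Rudin's example on Riemann sums \cite{Rudin}. The second is the use of denominators $K/\ell$ with $\ell$ in a Bohr set of $\gamma$. It originates in Ram\'irez's adaptation \cite{Ramirez} of the example in \cite{DS}, and primes in Bohr sets are used in this connection in \cite{HesRam}.

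These devices do not defeat an arbitrary rule, since the rule might keep exactly those few fractions which do not coincide with others. The new step is to choose the primes $\ell$ at random, and to take $K$ to be essentially their product. The position of $(a+\gamma)/n$ in the resulting configuration depends on $\ell$, but the denominator $n=K/\ell$ does not. The rule therefore has to select its numerators without knowing which of them will be useful.

Theorem \ref{ratthm} is proved in Section \ref{ratsec}. Section \ref{transsec} prepares a common treatment of the real and $p$-adic cases, and Section \ref{overlapsec} contains the random construction. Theorems \ref{mainthm} and \ref{irrthm} are proved in Section \ref{proofsec}, and Section \ref{finalsec} lists some questions which we leave open.

\section{Rational shifts}\label{ratsec}
We use two known estimates. The first is a consequence of the variance bound of Aistleitner, Borda and Hauke \cite[Theorem 2]{ABH}. If $0\le\psi(n)\le1/(2n)$ for all $n$ and $\sum_{n\le N}\lambda(A_n(\psi))\ge2$, then
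\begin{equation}\label{ABHbound}
\sum_{m,n\le N}\lambda(A_m(\psi)\cap A_n(\psi))\ll\Big(\sum_{n\le N}\varphi(n)\psi(n)\Big)^2.
\end{equation}
The second follows from \cite[Lemma 3]{Haynes}. If $\psi$ has its values in $\{0,1,p^{-1},p^{-2},\ldots\}$ and $\psi(n)<1/(4n)$ for all $n$, then for $m,n\in\N_p$ we have
\begin{equation}\label{Haynesbound}
\mu_p(\E_m(\psi)\cap\E_n(\psi))\ll\lambda(A_m(2\psi)\cap A_n(2\psi)).
\end{equation}
Both implied constants are absolute. As in \cite{BHV}, equidistribution will take the place of a zero-one law.

\begin{proof}[Proof of Theorem \ref{ratthm}]
Changing the signs of $x$, $a$ and $A$ if necessary, we may suppose that $A\ge0$. If $v=p$ then $p\nmid B$, because $\gamma\in\Z_p$. The number of classes $a$ modulo $n$ which satisfy (\ref{shiftred}) is
\[\varphi_B(n)=n\prod_{q|n,\ q\nmid B}\left(1-\frac1q\right),\]
and $\varphi(n)\le\varphi_B(n)\le B\varphi(n)$. Hence $\mu_v(E(n,r))\le6B\varphi(n)r$, and the convergence case follows from the Borel-Cantelli Lemma.

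Now suppose that $\sum\varphi(n)\psi(n)=\infty$. We may assume that $\psi(n)=0$ for $n\le A$. Let $\psi'=\psi/(8B)$, where for $v=p$ each positive value is rounded down to a power of $p$. Then $\sum\varphi(n)\psi'(n)=\infty$. When $\psi'(n)>0$ let $F_n$ be the union of the balls $D(b/(Bn),\psi'(n))$ over the $\varphi_B(n)$ integers $b$ with
\begin{equation}\label{bconds}
1\le b\le Bn,\qquad b\equiv A\pmod B,\qquad (b,n)=1.
\end{equation}
Otherwise let $F_n$ be empty. These balls are disjoint, so $\mu_v(F_n)\ge\varphi(n)\psi'(n)$. Each $b$ has the form $Ba+A$ with $|a|\le n$, so $\limsup F_n\subseteq W(\psi)$.

The fractions $b/(Bn)$ are reduced. Thus $F_n$ is a subset of $A_{Bn}(\psi'')$ or of $\E_{Bn}(\psi'')$, where $\psi''(Bn)=\psi'(n)$ for $n\in\N_v$ and $\psi''$ vanishes elsewhere. We have $\psi''(m)\le1/(8m)$ and $\varphi(Bn)\le B\varphi(n)$. It follows from (\ref{ABHbound}) and (\ref{Haynesbound}) that, for large $N$, the functions
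\[f_N=\Big(\sum_{n\le N}\mu_v(F_n)\Big)^{-1}\sum_{n\le N}\mathbf 1_{F_n}\]
are bounded in $L^2(\mu_v)$.

Fix a ball $I\subseteq X_v$. If $e|n$ and $(e,B)=1$, then the multiples of $e$ which satisfy the first two conditions in (\ref{bconds}) form a progression with difference $Be$ and $n/e$ terms. For $(n/e)\mu_v(I)+O(1)$ of these terms we have $b/(Bn)\in I$. When $v=p$ this uses the fact that $p\nmid Bn$. By inclusion-exclusion, $I$ contains $\varphi_B(n)\mu_v(I)+O(2^{\omega(n)})$ of the centres. Since $2^{\omega(n)}=o(\varphi(n))$ we obtain
\[\mu_v(F_n\cap I)=(\mu_v(I)+o(1))\mu_v(F_n)\quad\text{as }n\to\infty.\]
Hence $\int_If_N\,d\mu_v\to\mu_v(I)$. The indicator functions of balls span a dense subspace of $L^2$, so $f_N\to1$ weakly.

Let $Y$ be the complement of $\limsup F_n$. Weak convergence gives $\int_Yf_N\,d\mu_v\to\mu_v(Y)$. On the other hand $f_N\to0$ pointwise on $Y$, and the $f_N$ are uniformly integrable, so the same integrals tend to zero. Therefore $\mu_v(Y)=0$.
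\end{proof}

\section{Transference and equidistribution}\label{transsec}
From now on a \emph{radius} is any positive number if $v=\infty$, and a number $p^{-N}$ with $N\in\N$ if $v=p$. Suppose that $r$ is a radius, $n\in\N_v$ and $nr\le1/4$. Then the balls $D((a+\gamma)/n,r)$ with $|a|\le n$ are pairwise disjoint, except that for $v=\infty$ numerators which are congruent modulo $n$ give the same ball. Consequently, for any rule,
\begin{equation}\label{sizeE}
\tfrac13r\cdot\#R(n,r)\le\mu_v(E(n,r))\le3nr.
\end{equation}

For each radius $r$ we define a map $\pi_r:X_v\to\R/\Z$ and a real number $\Gamma_r$. If $v=\infty$ then $\pi_r$ is the identity and $\Gamma_r=\gamma$. If $v=p$ and $r=p^{-N}$, let $x_N\in\{0,\ldots,p^N-1\}$ denote the residue of $x\in\Z_p$ modulo $p^N$, and put
\[\pi_r(x)=x_N/p^N\quad\text{and}\quad\Gamma_r=\gamma_N/p^N.\]

\begin{lemma}\label{shadowlem}
Let $r$ be a radius, $n\in\N_v$ and $|a|\le n$. There is an integer $a'$, depending only on $a$, $n$, $r$ and $\gamma$, such that
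\[\left\|\pi_r(x)-\frac{a'+\Gamma_r}{n}\right\|\le r\quad\text{for all }x\in D\left(\frac{a+\gamma}{n},r\right).\]
For $v=\infty$ we may take $a'=a$. Also $\mu_v(\pi_r^{-1}(F))\le\lambda(F+[-r,r])$ for every closed set $F\subseteq\R/\Z$.
\end{lemma}
\begin{proof}
Only the case $v=p$ needs an argument. The residue $x_N$ is constant on the ball, and $nx_N=a+\gamma_N+a'p^N$ for an integer $a'$. Dividing by $np^N$ gives the first claim. For the second, $\mu_p(\pi_r^{-1}(F))$ is $r$ times the number of multiples of $r$ in $F$. The open arcs of length $r$ centred at these points are disjoint and lie in $F+[-r,r]$.
\end{proof}

The irrationality of $\gamma$ enters the proof only through the next lemma.

\begin{lemma}\label{limitlem}
Let $\gamma$ be an irrational shift and let $B_0\ge1$. There is a real number $\Gamma$, which is not a rational with denominator at most $B_0$, and a sequence of radii $r\to0$ along which $\Gamma_r\to\Gamma$.
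\end{lemma}
\begin{proof}
If $v=\infty$ take $\Gamma=\gamma$. If $v=p$ write $y_N=\gamma_N/p^N\in[0,1)$. It is enough to show that the set $\Lambda\subseteq\R/\Z$ of limit points of $(y_N)$ is infinite. We have $py_{N+1}\equiv y_N\pmod 1$, and so $p\Lambda=\Lambda$ by compactness.

Suppose that $\Lambda$ is finite. Then multiplication by $p$ permutes it, so $B\Lambda=\{0\}$ for some $B=p^k-1$ with $k\ge1$. Hence $By_N\equiv e_N\pmod1$ with real numbers $e_N\to0$. For large $N$ the congruence $pe_{N+1}\equiv e_N\pmod 1$ is an equality, so that $p^Ne_N$ has a constant value $A$. Then $B\gamma_N-A\in p^N\Z$ for all large $N$. This shows that $A\in\Z$ and $\gamma=A/B$, which is a contradiction.
\end{proof}

\begin{lemma}\label{primelem}
For every $\beta>0$ there is a number $B_0$ with the following property. Let $\delta>0$, and let $\alpha$ be a real number which is not a rational with denominator at most $B_0$. Then for all sufficiently large $Y$ and all arcs $I\subseteq\R/\Z$, the proportion of primes $\ell\in(Y,(1+\delta)Y]$ with $\ell\alpha\in I$ differs from $\lambda(I)$ by at most $\beta$.
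\end{lemma}
\begin{proof}
By the Prime Number Theorem the interval contains a positive proportion of the primes up to $(1+\delta)Y$. For irrational $\alpha$ the claim therefore follows from Vinogradov's theorem \cite{Vinogradov} that $\ell\alpha$ is uniformly distributed modulo one as $\ell$ runs over the primes.

Now let $\alpha$ have denominator $B$ in lowest terms. By the Prime Number Theorem for arithmetic progressions, the points $\ell\alpha$ become equidistributed among the $\varphi(B)$ reduced fractions with denominator $B$. An arc $I$ contains $\varphi(B)\lambda(I)+O(2^{\omega(B)})$ of these fractions, and $2^{\omega(B)}/\varphi(B)\to0$ as $B\to\infty$.
\end{proof}

Finally we record that $E(n,r)$ cannot concentrate on a fixed small set.

\begin{lemma}\label{spreadlem}
Let $\tau,s\in(0,1]$ and let $Y\subseteq X_v$ satisfy $\mu_v(Y)\le\tau$. For all sufficiently large $n\in\N_v$, and all radii $r$ with $s\le nr\le1/4$, we have
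\[\mu_v(E(n,r)\cap Y)\le6\tau nr.\]
\end{lemma}
\begin{proof}
Choose a finite union of balls $Y'$ with $\mu_v(Y\triangle Y')\le\tau s$. Then $\mu_v(Y')\le2\tau$. For large $n$, the number of distinct balls $D((a+\gamma)/n,r)$ with $|a|\le n$ which meet $Y'$ is at most $n\mu_v(Y')+O(1)$ if $v=\infty$, and at most $2n\mu_v(Y')+O(1)$ if $v=p$. The implied constants depend only on $Y'$. In the two cases each ball has measure $2r$ and $r$ respectively. Thus
\[\mu_v(E(n,r)\cap Y)\le\tau s+4\tau nr+O(r)\le(5\tau+O(1/n))nr.\qedhere\]
\end{proof}

\section{Overlap estimates}\label{overlapsec}
We start with a homogeneous configuration. It matters that $w$ can be taken arbitrarily large in the following lemma while $L$ stays fixed.

\begin{lemma}\label{baselem}
Let $0<\epsilon\le1/2$, put $L=\log(1/\epsilon)+2$, and let $w\in\N$. There is a squarefree integer $Q$, with all prime factors greater than $w$ and with $\sum_{q|Q}1/q\le L$, and a non-empty set $\mathcal D$ of divisors of $Q$, such that
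\begin{enumerate}
\item[(i)] $\varphi(d)\le\epsilon d$ for every $d\in\mathcal D$, and
\item[(ii)] the set $V=\{b/d\in\R/\Z:d\in\mathcal D,\ (b,d)>1\}$ satisfies
\[\#V\le\frac Lw\sum_{d\in\mathcal D}d.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be a product of distinct primes greater than $w$ with $L-1\le\sum_{q|Q}1/q\le L$. Then $\omega(Q)>w$. Set
\[\mathcal D=\{Q/m: m|Q,\ \omega(m)=w\}.\]
For $d\in\mathcal D$ we have $\sum_{q|d}1/q\ge L-2=\log(1/\epsilon)$, which gives (i). Every point of $V$ can be written with a denominator $Q/m$, where $m|Q$ and $\omega(m)=w+1$. Therefore
\[\#V\le\sum_{\substack{m|Q\\ \omega(m)=w+1}}\frac Qm\le\frac1{w+1}\Big(\sum_{q|Q}\frac1q\Big)\sum_{\substack{m|Q\\ \omega(m)=w}}\frac Qm,\]
and (ii) follows.
\end{proof}

The next lemma is the heart of the paper. By a \emph{random set} we mean a random variable which takes finitely many values, each a finite set of integers. Expectation is denoted by $\Ex$.

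\begin{lemma}\label{blocklem}
Let $\gamma$ be an irrational shift, let $R$ be any rule, and let $\epsilon,\theta\in(0,1/2]$. There is an $s>0$ with the following property. For every $X\ge1$ there exist a radius $r$ and a random set $S\subseteq\N_v\cap(X,\infty)$ such that every value of $S$ satisfies
\begin{equation}\label{block1}
\varphi(n)\ge e^{-10}\epsilon^2n\quad\text{and}\quad s\le nr\le\frac14\qquad\text{for all }n\in S,
\end{equation}
\begin{equation}\label{block2}
\frac{\epsilon}{108}\le\sum_{n\in S}nr\le\frac\epsilon3,
\end{equation}
and such that, for every measurable $Z\subseteq X_v$,
\begin{equation}\label{block3}
\Ex\,\mu_v\Big(Z\cap\bigcup_{n\in S}E(n,r)\Big)\le6\epsilon\,\Ex\sum_{n\in S}\mu_v(Z\cap E(n,r))+\theta\,\Ex\sum_{n\in S}nr.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} Let $t=3$ if $v=2$, and $t=2$ otherwise. With $L$ as in Lemma \ref{baselem}, choose an integer $w\ge216L/\theta$, larger than $p$ if $v=p$. Let $Q$, $\mathcal D$ and $V$ be given by that lemma, and put
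\[H=\sum_{d\in\mathcal D}d,\qquad\eta=\frac{\epsilon}{18H},\qquad\delta=\frac{\theta}{432}.\]
Let $B_0$ be given by Lemma \ref{primelem} with $\beta=\eta/Q$, and let $\Gamma$ be given by Lemma \ref{limitlem}. None of the finitely many numbers
\begin{equation}\label{alphas}
\Gamma\quad\text{and}\quad\frac{h+\Gamma}{d}\qquad(d\in\mathcal D,\ h\in\Z,\ 0\le h<d)
\end{equation}
is a rational with denominator at most $B_0$. Choose $Y_0>Q$ so large that for every $Y\ge Y_0$ the conclusion of Lemma \ref{primelem} holds for all of the numbers (\ref{alphas}), and $(Y,(1+\delta)Y]$ contains at least $2/\eta$ primes.

\emph{Step 2: the primes.} Put $Y_j=(1+\delta)^jY_0$, let $N_j$ be the number of primes in $(Y_j,Y_{j+1}]$, and let
\[P_j=\{\ell\in(Y_j,Y_{j+1}]:\|\ell\Gamma\|\le\eta\}.\]
Then $\#P_j\ge\eta N_j\ge2$. For $\ell\in P_j$ let $g_\ell$ be the integer nearest to $\ell\Gamma$. For $d\in\mathcal D$ and $h\in\Z$ we have
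\begin{equation}\label{nearfrac}
\left|\frac{\ell(h+\Gamma)}{d}-\frac{\ell h+g_\ell}{d}\right|\le\frac\eta d.
\end{equation}
Call $\ell$ \emph{exceptional for $d$ and $h$} if $(\ell h+g_\ell,d)=1$. This depends on $h$ only through its class modulo $d$. If $\ell$ is exceptional then, by (\ref{nearfrac}), the point $\ell(h+\Gamma)/d$ lies in one of $\varphi(d)$ fixed arcs of length $2\eta/d$. So for all $d$, $h$ and $j$,
\begin{equation}\label{fewexc}
\#\{\ell\in P_j\text{ exceptional for $d$ and $h$}\}\le\varphi(d)\left(\frac{2\eta}{d}+\frac\eta Q\right)N_j\le3\epsilon\,\#P_j.
\end{equation}

Let $k_j=\lfloor\#P_j/2\rfloor$, so that $k_j\ge\eta N_j/3$. The series $\sum k_j/Y_j$ diverges and its terms are at most one. We can therefore fix $J$ with
\begin{equation}\label{sigmasum}
1\le\sum_{0\le j<J}\frac{k_j}{Y_j}\le2.
\end{equation}
We set $s=\eta/(3Y_J)$. None of the choices made so far depends on $X$.

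\emph{Step 3: the random set.} For each $j<J$ choose uniformly at random an ordered $k_j$-tuple of distinct elements of $P_j$. Choose also $u$ uniformly from $[0,1)$, all of these choices being independent. Concatenate the tuples to form a list $\ell_1,\ldots,\ell_k$, and let $M=\ell_1\cdots\ell_k$. By (\ref{sigmasum}),
\begin{equation}\label{ellsum}
\frac12\le\sum_{i=1}^k\frac1{\ell_i}\le2.
\end{equation}
Using Lemma \ref{limitlem}, fix a non-random radius $r$ with
\[|\Gamma_r-\Gamma|\le\frac{\eta}{Y_J}\quad\text{and}\quad r\le\frac{\eta}{3XY_J^k}.\]
Define
\[T=t^{\lfloor u+\log_t(\eta/(rM))\rfloor}\quad\text{and}\quad K=TM.\]
Then $T$ is an integer greater than $X$, and
\begin{equation}\label{Ksize}
\eta/3\le Kr\le3\eta.
\end{equation}
We take
\[S=\{n_{d,i}:d\in\mathcal D,\ 1\le i\le k\},\qquad\text{where}\quad n_{d,i}=\frac{Kd}{\ell_i}.\]
The prime $t$, the prime factors of $Q$, and the primes $\ell_i$ are all distinct, and they differ from $p$ if $v=p$. Hence the $n_{d,i}$ are distinct elements of $\N_v\cap(X,\infty)$, and $d$ divides $n_{d,i}$. There are only finitely many possibilities for $S$.

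Since $\sum_{n\in S}nr=KrH\sum_i1/\ell_i$, the bounds (\ref{block2}) follow from (\ref{ellsum}) and (\ref{Ksize}). In particular $nr\le1/4$ for $n\in S$, and (\ref{Ksize}) also gives $nr\ge s$. The reciprocals of the primes dividing any $n\in S$ have sum at most $L+3$. Thus $\varphi(n)/n\ge e^{-2(L+3)}=e^{-10}\epsilon^2$, and (\ref{block1}) is proved.

\emph{Step 4: the ordinary balls.} Let $n=n_{d,i}$ and $a\in R(n,r)$, and let $a'$ be as in Lemma \ref{shadowlem}. The ball $D((a+\gamma)/n,r)$ determines $a'$ modulo $n$, and hence modulo $d$. We call the ball \emph{exceptional} if $\ell_i$ is exceptional for $d$ and $a'$, and \emph{ordinary} otherwise.

If $x$ lies in this ball then, because $K/n=\ell_i/d$, Lemma \ref{shadowlem} and (\ref{nearfrac}) give
\[\left\|K\pi_r(x)-\frac{\ell_ia'+g_{\ell_i}}{d}\right\|\le Kr+\frac{\ell_i|\Gamma_r-\Gamma|}{d}+\frac\eta d\le5\eta.\]
For an ordinary ball the fraction on the left belongs to $V$. So all of the ordinary balls, for all $n\in S$, lie in $\pi_r^{-1}(F)$, where
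\[F=\{y\in\R/\Z:Ky\in V+[-5\eta,5\eta]\}.\]
Multiplication by $K$ preserves $\lambda$ and maps $F+[-r,r]$ into $V+[-8\eta,8\eta]$. By Lemmas \ref{shadowlem} and \ref{baselem} and by (\ref{block2}), the union of the ordinary balls therefore has measure at most
\begin{equation}\label{ordinary}
16\eta\,\#V\le\frac{16\eta HL}{w}\le\frac{\epsilon\theta}{216}\le\frac\theta2\sum_{n\in S}nr.
\end{equation}

\emph{Step 5: the exceptional balls.} Fix $d$ and $i$, and let $j$ be the index for which $\ell_i$ is drawn from $P_j$. Let $U_{d,i}$ be the union of the exceptional balls with denominator $n_{d,i}$. We condition on $u$ and on all of the primes in the list except $\ell_i$. The conditional distribution of $\ell_i$ is uniform on a subset of $P_j$ with at least $\#P_j/2$ elements.

Call the conditioning \emph{stable} if the formula for $T$ gives the same value whichever number in $(Y_j,Y_{j+1}]$ is substituted for $\ell_i$. Under this substitution $\log_t(\eta/(rM))$ ranges over an interval of length $\log_t(1+\delta)\le2\delta$. Since $u$ is uniform and independent of the primes, the conditioning is unstable with probability at most $2\delta$. In that event we use only the bound
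\[\mu_v(U_{d,i})\le3n_{d,i}r\le9\eta d/Y_j,\]
which follows from (\ref{sizeE}) and (\ref{Ksize}).

If the conditioning is stable then $n=n_{d,i}=Td(M/\ell_i)$ does not depend on $\ell_i$. The same is then true of $R(n,r)$, of $E(n,r)$, and of the integers $a'$. A given point of $E(n,r)$ lies in just one of its balls, and by (\ref{fewexc}) this ball is exceptional with conditional probability at most $6\epsilon$. Integrating over $Z\cap E(n,r)$, and then averaging over the conditioning, we obtain
\[\Ex\,\mu_v(Z\cap U_{d,i})\le6\epsilon\,\Ex\,\mu_v(Z\cap E(n_{d,i},r))+\frac{18\delta\eta d}{Y_j}.\]
By (\ref{sigmasum}) and (\ref{block2}), the sum of the last term over all $d$ and $i$ is at most
\[36\delta\eta H=\frac{\epsilon\theta}{216}\le\frac\theta2\,\Ex\sum_{n\in S}nr.\]
Together with (\ref{ordinary}) this proves (\ref{block3}).
\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{irrthm}}\label{proofsec}
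To apply Lemma \ref{blocklem} to an arbitrary series we must compare $\Phi$ with the measures of the sets $E(n,r)$. We do this by an exhaustion argument of the kind used in Nikishin's theorem \cite{Nikishin}.

\begin{lemma}\label{exhaustlem}
Let $\Phi$ satisfy the hypothesis of Theorem \ref{irrthm} and let $\psi_0$ be an approximating function. For $n$ in the support of $\psi_0$ write $E_n=E(n,\psi_0(n))$ and $\Phi_n=\Phi(n,\psi_0(n))$. Then for each $\tau>0$ there are a constant $C\ge1$ and a set $Z\subseteq X_v$ with $\mu_v(Z)\ge1-\tau$ such that
\[\mu_v(Z\cap E_n)\le C\Phi_n\]
for all sufficiently large $n$ in the support of $\psi_0$.
\end{lemma}
\begin{proof}
All sets of integers in this proof are subsets of the support of $\psi_0$. We claim that there are $C\ge1$ and $X$ such that
\begin{equation}\label{cheap}
G\subseteq(X,\infty)\ \text{ and }\ \sum_{n\in G}\Phi_n\le\frac1C\quad\text{imply}\quad\mu_v\Big(\bigcup_{n\in G}E_n\Big)\le\tau.
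\end{equation}
If not, we can find pairwise disjoint finite sets $G_1,G_2,\ldots$ with $\sum_{n\in G_k}\Phi_n\le2^{-k}$ and $\mu_v(\bigcup_{n\in G_k}E_n)>\tau$. Let $\psi$ equal $\psi_0$ on $\bigcup_kG_k$ and zero elsewhere. Then (\ref{series}) converges while $\mu_v(W(\psi))\ge\tau$, contrary to hypothesis.

Now go through the integers $n>X$ in the support of $\psi_0$ in increasing order. Select $n$ if the part of $E_n$ not covered by the previously selected sets has measure greater than $C\Phi_n$. These parts are disjoint, so the set $G$ of selected integers satisfies $\sum_{n\in G}\Phi_n\le1/C$. Let $Z$ be the complement of $\bigcup_{n\in G}E_n$. By (\ref{cheap}) we have $\mu_v(Z)\ge1-\tau$. If $n\in G$ then $Z\cap E_n$ is empty, and if $n>X$ was not selected then $\mu_v(Z\cap E_n)\le C\Phi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irrthm}]
List the pairs $(\epsilon,\theta)=(2^{-i},2^{-j})$, with $i,j\in\N$, in a sequence in which each pair occurs infinitely often. Apply Lemma \ref{blocklem} to the terms of this sequence in turn, always taking $X$ larger than every integer which can occur in the earlier random sets. We call the resulting random sets \emph{blocks}, and we call $(\epsilon,\theta)$ the \emph{type} of a block. The number $s$ depends only on the type.

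If $n$ belongs to some value of a block, let $\psi_0(n)$ be the radius of that block. Otherwise let $\psi_0(n)=0$. By (\ref{block1}) this is an approximating function, and we use the notation $E_n$ and $\Phi_n$ of Lemma \ref{exhaustlem}. We will show that for every $\tau\in(0,1)$ and every $X$ there is a finite set $G\subseteq(X,\infty)$ in the support of $\psi_0$ with
\begin{equation}\label{goal}
\sum_{n\in G}\Phi_n\ge1\quad\text{and}\quad\mu_v\Big(\bigcup_{n\in G}E_n\Big)\le3\tau.
\end{equation}
This will finish the proof. Indeed, take pairwise disjoint sets $G_k$ satisfying (\ref{goal}) with $\tau=2^{-k}$, and let $\psi$ equal $\psi_0$ on their union and zero elsewhere. Then (\ref{series}) diverges, and $\mu_v(W(\psi))=0$ by the Borel-Cantelli Lemma.

We choose constants in the following order. Let $Z$ and $C$ be given by Lemma \ref{exhaustlem} for our value of $\tau$. Fix $\epsilon=2^{-i}$ with $7C\epsilon\le\tau$. Let $c\in(0,1]$ be the constant which admissibility provides for $\kappa=e^{-10}\epsilon^2$. Let $Z'$ and $C'$ be given by a second application of Lemma \ref{exhaustlem}, with $c/36$ in place of $\tau$. Finally put $c'=c/(6C')$ and fix $\theta=2^{-j}\le\epsilon c'$.

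Consider a block $S$ of type $(\epsilon,\theta)$, with radius $r$, which is sufficiently far along the sequence. Let $n$ belong to any value of $S$. By (\ref{block1}), admissibility and (\ref{sizeE}), we have $\mu_v(E_n)\ge cnr/3$. By Lemma \ref{spreadlem} we have $\mu_v(E_n\setminus Z')\le cnr/6$. Hence
\begin{equation}\label{Philower}
\Phi_n\ge\frac{\mu_v(Z'\cap E_n)}{C'}\ge c'nr.
\end{equation}
We also have $\mu_v(Z\cap E_n)\le C\Phi_n$. Substituting these two bounds in (\ref{block3}) gives
\[\Ex\,\mu_v\Big(Z\cap\bigcup_{n\in S}E_n\Big)\le\left(6C\epsilon+\frac{\theta}{c'}\right)\Ex\sum_{n\in S}\Phi_n\le\tau\,\Ex\sum_{n\in S}\Phi_n.\]
So there is a value $S^*$ of $S$ with $\mu_v(Z\cap\bigcup_{n\in S^*}E_n)\le\tau\sum_{n\in S^*}\Phi_n$. By (\ref{sizeE}) and (\ref{block2}) the same measure is also at most $\epsilon\le\tau$. Writing $m(S^*)=\min\{1,\sum_{n\in S^*}\Phi_n\}$, we conclude that
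\begin{equation}\label{goodvalue}
\mu_v\Big(Z\cap\bigcup_{n\in S^*}E_n\Big)\le\tau m(S^*)\quad\text{and}\quad m(S^*)\ge\frac{c'\epsilon}{108}.
\end{equation}
The second inequality comes from (\ref{Philower}) and (\ref{block2}).

There are infinitely many blocks of type $(\epsilon,\theta)$. Take sets $S^*$ satisfying (\ref{goodvalue}) from successive such blocks beyond $X$, and stop as soon as the numbers $m(S^*)$ have sum at least one. Their sum is then at most two. The union $G$ of these sets has $\sum_{n\in G}\Phi_n\ge1$ and
\[\mu_v\Big(\bigcup_{n\in G}E_n\Big)\le\mu_v(X_v\setminus Z)+2\tau\le3\tau,\]
which is (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CTcor}]
Since $(u_n,w_n)=1$, the condition $(w_na+u_n,n)=1$ excludes at most one class modulo each prime factor of $n$. Thus $\varphi^*(n)\ge\varphi(n)$ and the corresponding rule is admissible. As $\lambda(E(n,r))\le2\varphi^*(n)r$, Theorem \ref{irrthm} applies with $\Phi(n,r)=\varphi^*(n)r$. The integers $n$ with $\psi(n)=0$ give solutions for only countably many $x$.
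\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Theorem \ref{ratthm} shows that (a) implies (b), and Theorem \ref{irrthm} shows that (c) implies (a). It remains to check that a rule $R(n)$ as in (b) is admissible. If it is not, then there are $\kappa>0$ and $n_1<n_2<\cdots$ with $\varphi(n_k)\ge\kappa n_k$ and $\#R(n_k)\le2^{-k}n_k$. Put $\psi(n_k)=1/n_k$, and let $\psi$ vanish elsewhere. Then $\sum\varphi(n)\psi(n)$ diverges. However $\mu_v(E(n_k,\psi(n_k)))\le2^{1-k}$, so $W(\psi)$ is null. This contradicts (b).
\end{proof}

\section{Final Remarks}\label{finalsec}
For a rational shift, the fractions responsible for excessive overlaps can be recognized one denominator at a time, by (\ref{shiftred}). Theorem \ref{mainthm} shows that this is special to rational shifts, in $\R$ and in every $\Z_p$. The Diophantine type of an irrational shift plays no part in the answer.

Our results concern rules and series which treat the values of $\psi$ separately. They do not supply a criterion of some other kind for irrational shifts, and we have not been able to answer the following questions.
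\begin{itemize}
\item[(i)] Let $\gamma$ be irrational and allow all numerators. Is it true that $W(\psi)$ has full measure exactly when
\[\sum_{k\in\N}\mu_v\Big(\bigcup_{2^{2^k}<n\le2^{2^{k+1}}}E(n,\psi(n))\Big)=\infty\,?\]
\item[(ii)] When all numerators are allowed, does divergence of $\sum\varphi(n)\psi(n)$ imply full measure for every $\gamma\in\Z_p$? This is the $p$-adic counterpart of \cite{OpenAI}. Lemma \ref{shadowlem} does not reduce it to the real statement, because $\Gamma_r$ varies with $r$.
\item[(iii)] For a given irrational shift, how slowly can $\#R(n)/n$ tend to zero if $\mu_v(E(n,r))$ is to be a test for $R$?
\end{itemize}

\end{document}
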